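\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GF}[1]{\mathrm{GF}(#1)}
\newcommand{\From}[1]{\left[\mbox{from #1}\right]}

\title{Non-Linear Multicast Network Coding\\ Can Require Nearly One Symbol per Receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every solvable multicast network with $N$ receivers has a solution over an alphabet of size at most $2N$.
When edge functions may be arbitrary, the best known lower bound has been $\Omega(\sqrt N)$.
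We close this gap up to a polylogarithmic factor.
Some solvable multicast networks with $N$ receivers have no solution, linear or non-linear,
unless the alphabet has size $\Omega(N/\log^5 N)$.

More generally, we convert any graph with $k$ vertices, independence number $\alpha$, and chromatic number $\chi$
into a multicast network with $O(k\log^5 k)$ receivers
whose minimum alphabet size lies between $k/(3\alpha)$ and $4\chi+4$.
It follows that, for each $\epsilon>0$, approximating the minimum alphabet size within a factor of $N^{1-\epsilon}$
is NP-hard under randomized reductions. This exponent is also best possible.
The proofs use a dominance relation for non-linear codes that resembles that of Connelly and Zeger for rings.
On the networks we construct, every solution over a small alphabet is dominated by a system of permutations with a short description.
\end{abstract}

\section{Introduction}\label{sec:intro}

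Network coding lets a source deliver its messages to many receivers at the min-cut rate,
provided the alphabet is large enough.
The alphabet size determines the packet length and the cost of computation at the nodes,
so one would like to know how quickly it must grow with the number $N$ of receivers.
It has been known for over twenty years that size $O(N)$ is always enough \cite{Jaggi}
and that size $\Omega(\sqrt N)$ is sometimes needed \cite{Lehman}.

The upper bound uses only scalar linear codes over fields.
Other codes can succeed over smaller alphabets on particular multicast networks \cite{DFZ,Etzion},
so a lower bound on field size does not by itself bound alphabet size.
Can arbitrary edge functions always reduce the alphabet size to about $\sqrt N$, or at least to $N^{0.99}$?
Can one efficiently recognize the networks for which a much smaller alphabet suffices?

Our approach resembles an idea of Connelly and Zeger \cite{CZ}.
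They say that one ring is dominated by another
if scalar linear solvability over the first implies it over the second.
Homomorphisms carry solutions to solutions, so every finite commutative ring is dominated by a field that is no larger.
To rule out all small commutative rings, it is therefore enough to rule out a short list of fields.

Our argument for arbitrary codes has a similar shape.
We replace a supposed solution by a dominating object from a short list,
and then choose a few random receivers that defeat the whole list.
Non-linear codes have no residue fields, and most of our work goes into producing the list.
A list of all codes would be far too long.
Over an alphabet of size $q$, a two-input edge function takes about $q^2\log q$ bits to describe,
while each of our random constraints is only guaranteed to be violated with probability of order $1/q$.
A direct union bound would call for about $q^3$ receivers, which is worse than the classical $q^2$.

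The main results are as follows.
\begin{itemize}
\item[(1)] Some solvable multicast networks with $N$ receivers require alphabet size $\Omega(N/\log^5N)$,
whatever edge functions are used.
\item[(2)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient algorithm can distinguish multicast networks
that are scalar linearly solvable over a field of size at most $N^{\epsilon}$
from those that have no solution of any kind over an alphabet of size at most $N^{1-\epsilon}$.
\end{itemize}

\subsection{Network model}

An \textit{alphabet} is a finite set $\A$ with at least two elements, called \textit{symbols}.
A \textit{multicast network} is a finite directed acyclic multigraph with one \textit{source} and one or more \textit{receivers}.
The source holds a fixed number of \textit{messages}, each an arbitrary symbol, and each edge carries one symbol.

A \textit{code over $\A$} gives the symbol on each edge as a function of the symbols entering the edge's tail,
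or of the messages if the tail is the source.
It also gives each receiver a decoding function.
The code is a \textit{solution} if every receiver always recovers all of the messages,
and a network is \textit{solvable} if it has a solution over some alphabet.
A code is \textit{scalar linear} if $\A$ is a ring and all of its functions are linear combinations of their inputs.
Block codes of length $\ell$ over $\A$, including vector linear codes, are codes over the alphabet $\A^\ell$.

For a simple graph $K$, we write $\alpha(K)$ for its independence number and $\chi(K)$ for its chromatic number.
Permutations are composed from right to left, and $\log$ has base $2$.
All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\subsection{Related work}

Ahlswede, Cai, Li, and Yeung \cite{ACLY} proved that coding achieves the multicast min-cut rate,
and Li, Yeung, and Cai \cite{LYC} proved that scalar linear codes over large fields suffice.
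Koetter and M\'edard \cite{KM} bounded the field size in terms of the numbers of messages and receivers.
Jaggi et al.\ \cite{Jaggi} showed that any field with at least $N$ elements can be used.

Rasala Lehman and Lehman \cite{Lehman} gave an $\Omega(\sqrt N)$ lower bound for arbitrary codes,
and Feder, Ron, and Tavory \cite{Feder} independently gave one for linear codes.
Rasala Lehman and Lehman also reduced graph coloring to minimizing the field size,
using two messages and one receiver for each edge of the graph.
Together with the theorem of Feige and Kilian \cite{FK}, this gives hardness of approximation within $N^{1/2-\epsilon}$.
Fragouli and Soljanin \cite{FS} showed that size $O(\sqrt N)$ is enough whenever there are two messages,
so neither exponent can be improved with such networks.
Sun, Yin, Li, and Long \cite{Sun} found further networks that need fields of size $\Omega(\sqrt N)$.
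Anderson et al.\ \cite{Anderson} survey the problem and record the belief that the linear upper bound is not tight.

Dougherty, Freiling, and Zeger \cite{DFZ} gave multicast networks with binary solutions but no binary linear solutions.
Etzion and Wachter-Zeh \cite{Etzion} gave multicast networks on which vector linear codes use much smaller alphabets than scalar linear codes.

Several of our tools come from elsewhere.
Linear codes on our networks correspond to gain graphs \cite{Zaslavsky}, as they do on the Swirl Networks of \cite{Sun}.
Labelings with no zero-sum cycle were used for field size lower bounds in storage by Kane, Lovett, and Rao \cite{KLR}.
Lemma~\ref{lem:cube} is a Latin square version of the random subproduct argument of Erd\H{o}s and R\'enyi \cite{ER}.
The points and lines of Section~\ref{sec:short} are modeled on Bruck's nets \cite{Bruck}.
Recovering a set from a few members that exclude everything else is in the spirit of Kleitman and Winston \cite{KW},
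and we use pairwise independence as Valiant and Vazirani did \cite{VV}.
The final union bound over descriptions is an Occam's razor argument \cite{BEHW}.

\subsection{Our contributions}

Section~\ref{sec:compare} defines cycle networks and describes their solutions in terms of permutations.
It introduces a dominance relation and shows (in Corollary~\ref{cor:cube})
that only logarithmically many permutations need to be kept for each long path.

Section~\ref{sec:tests} associates with a graph $K$ a family of short cycles in a de Bruijn graph.
We show (in Lemma~\ref{lem:coloring}) that a coloring of $K$ gives a linear solution to any network built from these cycles.

Section~\ref{sec:short} contains the main new step.
We prove (in Theorem~\ref{thm:compress}) that a system of permutations over a small alphabet has,
after renaming symbols, a description whose length is proportional to the fraction of tests that it fails.
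Thus the systems that are hard to defeat with random tests are few in number.

Section~\ref{sec:main} constructs the networks (in Theorem~\ref{thm:main}).
We deduce the alphabet size bound (in Theorem~\ref{thm:size}),
extend it to codes that may make errors (in Corollary~\ref{cor:error}),
and prove the hardness of approximation (in Theorem~\ref{thm:hard}).

\section{Comparison of codes for cycle networks}\label{sec:compare}

We build networks from auxiliary directed multigraphs, whose edges we call \textit{arcs}.
A \textit{cycle} of such a graph may traverse arcs in either direction.
A \textit{packing} is a set, possibly empty, of vertex-disjoint cycles.

\begin{definition}
An \textit{assignment} $T$ over $\A$ gives each arc $e$ a non-empty set $T_e$ of permutations of $\A$.
A \textit{product around a cycle} is formed by choosing one member of $T_e$ for each arc $e$ of the cycle,
inverting those whose arcs are traversed backward, and composing them in order.
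The cycle is \textit{good for $T$} if every product around it has exactly one fixed point.
\end{definition}

Conjugation and inversion preserve the number of fixed points,
so goodness does not depend on the starting vertex or the direction of travel.

A \textit{Latin square} is a function $f:\A^2\to\A$ that is bijective in each argument when the other is fixed.
For each $s\in\A$, the equation $f(a,\pi_s(a))=s$ defines a permutation $\pi_s$ of $\A$.
Let $\Pi(f)=\{\pi_s: s\in\A\}$.
For each fixed $a$, the map $s\mapsto\pi_s(a)$ is a bijection.

\subsection{Cycle networks}

Let $G$ be an orientation of a simple graph with vertex set $V(G)$ and maximum degree at most $8$.
Each arc meets at most $14$ others, so we may greedily partition the arcs into $15$ matchings, some possibly empty.

\begin{definition}
Given a list of $P$ packings in $G$, the associated \textit{cycle network} is the following multicast network.
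The source holds $|V(G)|$ messages.
Each vertex $v$ of $G$ is a node, fed by a single edge from the source; this edge carries a symbol $\lambda_v$.
Each arc $e$ from $y$ to $z$ has a \textit{coding edge} between two new nodes, and the tail of this edge is fed by $y$ and $z$.

A receiver is specified by a set $D$ of arcs and a set $Z$ of vertices with $|D|=|Z|$.
It is fed by the head of the coding edge of each $e\in D$ and by each node $v\in V(G)\setminus Z$.
There are $P+30$ receivers:
\begin{itemize}
\item for each of the $15$ matchings $D$, one with $Z$ the set of tails of $D$ and one with $Z$ the set of heads of $D$;
\item for each packing, one with $D$ and $Z$ the sets of arcs and vertices of its cycles.
\end{itemize}
\end{definition}

Given a function $f_e:\A^2\to\A$ for each arc, the \textit{view map} of the receiver $(D,Z)$ sends $\lambda\in\A^{V(G)}$
to the symbols $f_e(\lambda_y,\lambda_z)$, for the arcs $e=(y,z)\in D$, together with the symbols $\lambda_v$, for $v\notin Z$.
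Its domain and codomain have the same size.
The next lemma describes all solutions to a cycle network.

\begin{lemma}\label{lem:network}
The following are equivalent.
\begin{itemize}
\item[(a)] The cycle network has a solution over $\A$.
\item[(b)] There are functions $f_e:\A^2\to\A$ for which every view map is bijective.
\item[(c)] There are Latin squares $f_e$ such that every cycle in the packings is good for the assignment $e\mapsto\Pi(f_e)$.
\end{itemize}
If $\A$ is a field and (c) holds with linear functions $f_e$, then the network is scalar linearly solvable over $\A$.
\end{lemma}
\begin{proof}
Assume (a).
The symbol on the coding edge of $e=(y,z)$ is some function $f_e(\lambda_y,\lambda_z)$,
and the inputs of each receiver are functions of its view.
Hence $\lambda$ determines the messages.
Since there are $|V(G)|$ messages, the map from message tuples to $\lambda$ is a bijection.
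Each view determines the messages, and hence $\lambda$, which gives (b).

Conversely, assume (b).
Let the symbols $\lambda_v$ be the messages, compute $f_e$ on the coding edges, forward symbols elsewhere,
and decode by inverting the view maps.
This is a solution, and it is scalar linear if the $f_e$ are linear over a field.

It remains to show that (b) and (c) are the same condition on the functions $f_e$.
The two view maps of a matching are both bijective exactly when each $f_e$ in the matching is a Latin square.
Assume that this holds for all matchings.
The view map of a packing is the direct product of an identity map and one map for each cycle,
which sends the vertex symbols of the cycle to its arc symbols.
Prescribing a symbol $s$ on an arc $e=(y,z)$ imposes the condition $\lambda_z=\pi_s(\lambda_y)$, where $\pi_s\in\Pi(f_e)$.
The preimages of a tuple of arc symbols therefore correspond to the fixed points of the associated product around the cycle.
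So the map of a cycle is bijective exactly when the cycle is good.
\end{proof}

\subsection{Dominance by cubes}

In analogy with \cite{CZ}, we say that an assignment $T$ is \textit{dominated by} an assignment $T'$ on the same graph
if every cycle that is good for $T$ is good for $T'$.
Two operations take the place of ring homomorphisms.

\begin{lemma}\label{lem:dominance}
Let $T$ and $T'$ be assignments over $\A$.
\begin{itemize}
\item[(a)] If $T'_e\subseteq T_e$ for every arc $e$, then $T$ is dominated by $T'$.
\item[(b)] Suppose there is a permutation $A_y$ for each vertex $y$ such that $T'_e=A_z^{-1}T_eA_y$ whenever $e$ goes from $y$ to $z$.
Then each of $T$ and $T'$ is dominated by the other.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), every product around a cycle for $T'$ is also one for $T$.
In (b), the products around a cycle for $T'$ are the conjugates of those for $T$ by the permutation at the starting vertex.
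\end{proof}

A set of permutations of $\A$ is \textit{transitive} if, for all $a,b\in\A$, one of its members sends $a$ to $b$.
The \textit{$r$-cube} with \textit{generators} $\sigma_0,\dots,\sigma_r$ is the set
\[
\left\{\sigma_0\,(\sigma_0^{-1}\sigma_r)^{\epsilon_r}\cdots(\sigma_0^{-1}\sigma_1)^{\epsilon_1}
\;:\;\epsilon_1,\dots,\epsilon_r\in\{0,1\}\right\}.
\]
A cube contains its generators.
The following lemma finds a transitive cube along any sufficiently long path.

\begin{lemma}\label{lem:cube}
Let $f_1,\dots,f_r$ be Latin squares over an alphabet of size $q\le 2^m$, where $r=8m$.
Then the product set $\Pi(f_r)\cdots\Pi(f_1)$ contains a transitive $r$-cube.
\end{lemma}
\begin{proof}
Let $\psi(s)=q/s-1$.
Fix a Latin square $f$, and let $\phi,\phi'$ be independent and uniform in $\Pi(f)$.
We claim that every non-empty $Y\subseteq\A$ satisfies
\begin{equation}\label{eq:growth}
\E\,\psi(|\phi Y\cup\phi'Y|)\le\tfrac34\,\psi(|Y|).
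\end{equation}
This is clear if $Y=\A$.
Otherwise, let $s=|Y|$, $d=\min(s,q-s)$, and $X=|\phi Y\cup\phi'Y|-s$, so that $0\le X\le d$.
Each $\phi'(a)$ is uniform and independent of $\phi$, so $\E X=s(q-s)/q\ge d/2$.
Also $\psi(s+d)\le\psi(s)/2$, since $s+d$ is either $2s$ or $q$.
By convexity,
\[
\psi(s+X)\le\left(1-\frac Xd\right)\psi(s)+\frac Xd\,\psi(s+d)\le\left(1-\frac X{2d}\right)\psi(s),
\]
and taking expectations gives \eqref{eq:growth}.

For $a\in\A$, let $Y_0(a)=\{a\}$.
For $j=1,\dots,r$, let $Y_j(a)=\phi_jY_{j-1}(a)\cup\phi'_jY_{j-1}(a)$,
where $\phi_j,\phi'_j\in\Pi(f_j)$ are chosen, using \eqref{eq:growth}, so that
\[
\sum_a\psi(|Y_j(a)|)\le\tfrac34\sum_a\psi(|Y_{j-1}(a)|).
\]
Since $(3/4)^8<1/8$, the sum for $j=r$ is less than $q^2\,8^{-m}\le1/q$.
A non-zero term would be at least $1/(q-1)$, so $Y_r(a)=\A$ for every $a$.
Thus the set
\begin{equation}\label{eq:box}
\{\phi_r,\phi_r'\}\cdots\{\phi_1,\phi_1'\}
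\end{equation}
is transitive.

Let $c_j=\phi_j\cdots\phi_1$, with $c_0$ the identity.
Let $\sigma_0=c_r$, and let $\sigma_j$ be the same product with $\phi_j$ replaced by $\phi_j'$.
Then $c_j=\phi_jc_{j-1}$ and $c_j\,\sigma_0^{-1}\sigma_j=\phi_j'c_{j-1}$.
Applying these identities for $j=r,\dots,1$ shows that \eqref{eq:box} is the cube with generators $\sigma_0,\dots,\sigma_r$.
\end{proof}

For a fixed $r$, a \textit{cube assignment} is an assignment in which every $T_e$ is a transitive $r$-cube.
The \textit{$r$-subdivision} of a directed multigraph replaces each arc by a directed path of $r$ arcs.
We identify each cycle with its subdivision, which preserves vertex-disjointness.

\begin{corollary}\label{cor:cube}
Let $r=8m$, and let $G$ be the $r$-subdivision of a directed multigraph $H$ of maximum degree at most $8$.
If a cycle network on $G$ has a solution over an alphabet $\A$ of size at most $2^m$,
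then there is a cube assignment on $H$ over $\A$ for which every cycle in the packings is good.
\end{corollary}
\begin{proof}
Since $r\ge3$, the graph underlying $G$ is simple.
Take Latin squares as in Lemma~\ref{lem:network}~(c),
and assign to each arc of $H$ the product of the $r$ sets $\Pi(f)$ along its path.
Every cycle in the packings is good for this assignment.
By Lemmas~\ref{lem:cube} and \ref{lem:dominance}~(a), it is dominated by a cube assignment.
\end{proof}

\section{Tests in de Bruijn graphs}\label{sec:tests}

In this section and the next, $K$ is a fixed simple graph with $k=2^m\ge2$ vertices and minimum degree at least $k/2$.
We call its vertices \textit{labels}, and we identify them both with the words of $m$ bits and with the elements of $\GF{k}$.
Let
\[
\alpha=\alpha(K),\qquad r=8m,\qquad n=5m+50,\qquad W=2^n .
\]

Let $H$ be the directed multigraph whose vertices are the binary words of length $n$
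and which has, for each binary word of length $n+1$, two arcs from the word's first $n$ bits to its last $n$ bits.
One of these arcs is \textit{plain} and the other is \textit{marked}.
The \textit{label} of a marked arc consists of the first $m$ bits of its word.
Every vertex has degree $8$, with loops counted twice.
Let $G$ be the $r$-subdivision of $H$.

An \textit{item} is a vertex or an arc of $H$.
There are $5W$ items, and $2W$ of them are marked arcs.
We write $\bar x$ for the word of the item $x$.
Let $R_x$ be the set of neighbors in $K$ of the label of $x$ if $x$ is a marked arc,
and the set of all labels otherwise.
In either case,
\begin{equation}\label{eq:Rx}
|R_x|\ge k/2 .
\end{equation}

For vertices $u,v$ and an item $x$, the \textit{route} $(u,x,v)$ is the walk in $H$
whose successive vertices are the successive windows of length $n$ in the word $u\bar xv$.
If $x$ is an arc, then step $n+1$ of the route is $x$ itself.
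All other steps use plain arcs.

\begin{definition}
A \textit{test} is a tuple $(u,v,x,e)$, where $u$ and $v$ are vertices, $x$ is an item, and $e$ is a marked arc.
The test is \textit{required} if the label of $e$ lies in $R_x$.

The \textit{positions} of the test are the places for a window in its two routes $(u,x,v)$ and $(u,e,v)$.
Two positions in different routes are \textit{aligned} if, for some $j$ with $0\le j<n$,
both are $j$ steps from the start or both are $j$ steps from the end.
The test is \textit{proper} if distinct positions hold the same vertex only when they are aligned.
\end{definition}

A test has at most $4n+4\le8n$ positions.
The next two lemmas show that proper tests yield cycles and that almost all tests are proper.

\begin{lemma}\label{lem:shape}
The two routes of a proper test $(u,v,x,e)$ consist of a common initial path,
two internally disjoint paths that form a cycle, and a common final path.
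The common paths use only plain arcs, and both $x$ and $e$ lie on the cycle.
\end{lemma}
\begin{proof}
Neither route repeats a vertex.
If the routes agree $j<n$ steps from the start, then $\bar x$ and $\bar e$ begin with the same $j$ bits,
so the first $j$ steps of the routes are the same plain arcs.
The analogous statement holds at the end.
By properness, the routes share no other vertices.
In each route, the vertex $n$ steps from the start is at least $n$ steps from the end, so it is not shared.
These two vertices, and the arcs that leave them along the routes, therefore lie on the cycle.
\end{proof}

We call this cycle \textit{the cycle of the test}.

\begin{lemma}\label{lem:proper}
A uniformly random test is improper with probability at most $1/(64k)$,
and its routes visit any given vertex with probability at most $8n/W$.
\end{lemma}
\begin{proof}
Condition on whether $x$ is a vertex, a plain arc, or a marked arc.
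The bits of $u$, $v$, $\bar x$, and $\bar e$ are then independent uniform variables.
Each position holds a uniform vertex, which proves the second claim.

Consider two distinct positions that are not aligned.
They hold the same vertex exactly when $n$ equations hold, each of which equates two of the variables.
No equation has the same variable on both sides.
Within one route, this is because the windows have different offsets.
Across the routes, such a variable would belong to $u$ or $v$, and the positions would be aligned.

Each variable occurs at most once in each window.
So the equations, viewed as edges between variables, form disjoint paths and cycles of length at least two.
A spanning forest of this multigraph has at least $n/2$ edges, and the corresponding equations are linearly independent.
The two positions therefore agree with probability at most $2^{-n/2}$.
There are at most $32n^2$ pairs of positions,
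and $32n^2\,2^{-n/2}\le1/(64k)$ because $(5m+50)^2\le2^{1.5m+14}$ for all $m\ge1$.
\end{proof}

A coloring of $K$ satisfies all proper required tests at once.

\begin{lemma}\label{lem:coloring}
Suppose each cycle in the packings of a cycle network on $G$ is the cycle of a proper required test.
Then the network is scalar linearly solvable over every finite field $\F$ with $|\F|\ge\chi(K)+2$.
\end{lemma}
\begin{proof}
Properly color $K$ with elements of $\F\setminus\{0,1\}$.
For each arc of $G$, let $f(a,b)=b-\gamma a$.
Here $\gamma$ is the color of the label of $e$ if the arc is the first one on the path replacing a marked arc $e$,
and $\gamma=1$ otherwise.
This is a linear Latin square, and $\Pi(f)$ consists of the maps $a\mapsto\gamma a+s$.

Let $(u,v,x,e)$ be proper and required.
Let $\gamma_e$ be the color of the label of $e$.
Define $\gamma_x$ in the same way if $x$ is marked, and let $\gamma_x=1$ otherwise.
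Since the test is required, $\gamma_x\ne\gamma_e$.
By Lemma~\ref{lem:shape}, each product around the cycle is an affine map of slope $(\gamma_x/\gamma_e)^{\pm1}\ne1$,
so it has exactly one fixed point.
Lemma~\ref{lem:network} completes the proof.
\end{proof}

\section{Short descriptions of cube assignments}\label{sec:short}

Let $T$ be a cube assignment on $H$ over $\A=\{1,\dots,q\}$,
and fix generators $\sigma_{e,0},\dots,\sigma_{e,r}$ for each $T_e$.
We assume throughout this section that
\begin{equation}\label{eq:small}
2\le q\le\frac{k}{3\alpha}.
\end{equation}
A required test \textit{passes} if it is proper and its cycle is good for $T$, and it \textit{fails} otherwise.
A test that is not required neither passes nor fails.
Let $\delta=\delta(T)$ be the probability that a uniformly random test fails.

\subsection{Reference lines}

A \textit{point} is an element of $\A^2$.
We identify each permutation with its graph, which is a set of $q$ points.

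Fix vertices $u$ and $v$.
For each vertex $y$, let $A_y$ and $B_y$ be the compositions of the permutations $\sigma_{e,0}$
along the plain walks with words $uy$ and $yv$, respectively.
The set of \textit{lines} of an item $x$ is
\[
L_x=\begin{cases}
\{B_xA_x\}&\text{if $x$ is a vertex,}\\
B_z\,T_x\,A_y&\text{if $x$ is an arc from $y$ to $z$.}
\end{cases}
\]
If $x$ is an arc, then every point lies on a line of $x$, because $T_x$ is transitive.

\begin{lemma}\label{lem:meet}
If the test $(u,v,x,e)$ passes, then any $g\in L_x$ and $\ell\in L_e$ have exactly one common point.
\end{lemma}
\begin{proof}
Both permutations are compositions along the routes of the test,
and both use the generators of index $0$ on the common paths in Lemma~\ref{lem:shape}.
Hence $g=\nu g_0\eta$ and $\ell=\nu\ell_0\eta$ for some permutations $\eta$ and $\nu$,
where $\ell_0^{-1}g_0$ is a product around the cycle of the test.
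Its conjugate $\ell^{-1}g$ has exactly one fixed point.
\end{proof}

The following lemma selects one arc for each label,
in such a way that the lines of the selected arcs through any point are well spread out.

\begin{lemma}\label{lem:reference}
We have $\delta\ge1/(32k)$.
Moreover, there exist vertices $u$ and $v$,
a marked arc $e_i$ of each label $i$,
a line $\ell_{i,p}\in L_{e_i}$ through $p$ for each label $i$ and point $p$,
and a set $\Lambda$ of at least $7k/8$ labels,
with the following properties.
Let
\[
F_x=\{i:\text{the test $(u,v,x,e_i)$ fails}\}\qquad\text{and}\qquad w=64\alpha\delta k .
\]
\begin{itemize}
\item[(a)] The average of $|F_x|$ over all items $x$ is at most $4\delta k$.
\item[(b)] For any distinct points $p$ and $p'$, at most $w$ labels $i\in\Lambda$ satisfy $p'\in\ell_{i,p}$.
\item[(c)] $qw\ge7k/8$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $u$, $v$, and the arcs $e_i$ independently and uniformly.
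All labels have equally many marked arcs, so the average of $|F_x|$ over the items has expectation $\delta k$.

For $i\ne j$, the test $(u,v,e_i,e_j)$ is uniform among the tests with two marked arcs of labels $i$ and $j$.
No test with two marked arcs of the same label is required.
So the average of $|F_{e_i}|$ over the labels has expectation
\[
k\cdot\Pr[\,(u,v,x,e)\text{ fails}\mid x\text{ is marked}\,]\le\tfrac52\,\delta k .
\]
Fix a choice for which the sum of the two averages is at most $4\delta k$.
Then (a) holds, and by Markov's inequality the set
\[
\Lambda=\{i:|F_{e_i}|\le32\delta k\}
\]
has at least $7k/8$ elements.
Choose the lines $\ell_{i,p}\in L_{e_i}$ through $p$ arbitrarily.

For distinct points $p$ and $p'$, let $S(p,p')=\{i\in\Lambda:p'\in\ell_{i,p}\}$.
Suppose $i,j\in S(p,p')$ are adjacent in $K$.
The test $(u,v,e_i,e_j)$ is required, and $\ell_{i,p}$ and $\ell_{j,p}$ share two points,
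so $j\in F_{e_i}$ by Lemma~\ref{lem:meet}.
Thus $S(p,p')$ induces a subgraph of $K$ with maximum degree at most $32\delta k$.
Greedily choosing an independent set in this subgraph shows that
\begin{equation}\label{eq:S}
|S(p,p')|\le\alpha\,(32\delta k+1).
\end{equation}

Now fix a point $p$ and a symbol $a$ other than the first coordinate of $p$.
Each line $\ell_{i,p}$ contains exactly one point of the form $(a,b)$.
Hence
\begin{align*}
\frac{7k}8\le\sum_{b\in\A}|S(p,(a,b))|
&\le q\alpha\,(32\delta k+1)&&\From{\eqref{eq:S}}\\
&\le\frac k3\,(32\delta k+1)&&\From{\eqref{eq:small}}.
\end{align*}
It follows that $32\delta k\ge1$, and so $\alpha(32\delta k+1)\le w$.
This proves (b) and (c).
\end{proof}

\subsection{Describing lines and assignments}

Fix the objects given by Lemma~\ref{lem:reference}, and call the list of all the lines $\ell_{i,p}$ \textit{the table}.
For each item $x$, let
\[
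\rho_x=\frac{q\,(w+|F_x|)}{k}.
\]
By Lemma~\ref{lem:reference}~(c), $\rho_x\ge7/8$.

The table lets us describe other lines cheaply.
If $p'$ is known to lie on a line $g$, and $p'$ also lies on a line $\ell_{i,p}$ that meets $g$ only once,
then the other point $p$ cannot lie on $g$.
The next lemma shows that a few points of $g$ exclude all points off $g$ in this way.
A hash function is used to avoid the labels in $F_x$ without listing them.

\begin{lemma}\label{lem:line}
Every line $g\in L_x$ has a self-delimiting binary description of length $O(\rho_xm^2)$,
from which a fixed procedure recovers $g$ when given $K$, $q$, $x$, and the table.
\end{lemma}
\begin{proof}
The first bit states which of two formats is used.
If $w+|F_x|>k/8$, then we list the values of $g$, using $qm\le8\rho_xm$ bits.
Assume from now on that $w+|F_x|\le k/8$.

Fix an ordering of $\GF{k}$, and let $U_t$ consist of its first $t$ elements.
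A \textit{clue} is a tuple $(\beta,\gamma,t,p')$, where $\beta,\gamma\in\GF{k}$, $1\le t\le k$, and $p'$ is a point.
A clue can be written with $5m$ bits.
It determines the set of labels
\[
J=\{i:\beta i+\gamma\in U_t\}.
\]
The clue \textit{excludes} a point $p\ne p'$ if $p'\in\ell_{i,p}$ for some $i\in J\cap R_x$.
The excluded points can be computed from the clue, $K$, $x$, and the table.

Call the clue \textit{safe} if $p'\in g$ and $J\cap F_x=\varnothing$.
A safe clue excludes no point $p$ of $g$.
Otherwise, for some $i\in R_x\setminus F_x$, the lines $g$ and $\ell_{i,p}$ would share both $p$ and $p'$,
contrary to Lemma~\ref{lem:meet}.

Let
\[
t=\left\lfloor\frac{k}{2(w+|F_x|)}\right\rfloor\qquad\text{and}\qquad\theta=\frac tk .
\]
Since $2\le w+|F_x|\le k/8$, we have $1\le t\le k$ and
\begin{equation}\label{eq:theta}
\frac14\le\theta\,(w+|F_x|)\le\frac12 .
\end{equation}
Form a random clue with this $t$ by choosing $\beta,\gamma\in\GF{k}$ and $p'\in g$ independently and uniformly.
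The events $i\in J$ are pairwise independent, and each has probability $\theta$.

Fix a point $p\notin g$, and let $D=(\Lambda\cap R_x)\setminus F_x$.
By \eqref{eq:Rx},
\begin{equation}\label{eq:D}
|D|\ge\frac k2-\frac k8-\frac k8=\frac k4 .
\end{equation}
For each $i\in D$, Lemma~\ref{lem:meet} shows that $\ell_{i,p}$ meets $g$ in exactly one point.
Thus the sets $D_{p'}=\{i\in D:p'\in\ell_{i,p}\}$, for $p'\in g$, partition $D$.
Each has size at most $w$, by Lemma~\ref{lem:reference}~(b).

Condition on $p'$, and let $i\in D_{p'}$.
By pairwise independence and \eqref{eq:theta},
\[
\Pr\big[J\cap(D_{p'}\cup F_x)=\{i\}\big]\ge\theta-\theta^2(w+|F_x|)\ge\theta/2 .
\]
These events are disjoint for different $i\in D_{p'}$, and in each of them the clue is safe and excludes $p$.
Averaging over $p'$ gives
\begin{align*}
\Pr[\text{the clue is safe and excludes }p]
&\ge\frac1q\sum_{p'\in g}\frac{\theta\,|D_{p'}|}2\\
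&\ge\frac{\theta k}{8q}&&\From{\eqref{eq:D}}\\
&\ge\frac1{32\rho_x}&&\From{\eqref{eq:theta}}.
\end{align*}

Draw $\lceil64\rho_x\ln k\rceil$ independent clues and keep the safe ones.
The expected number of points off $g$ that no kept clue excludes is at most $q^2/k^2<1$.
So for some outcome, $g$ is exactly the set of points that are not excluded.
We list the kept clues of this outcome, with one extra bit before each clue and one bit to end the list.
This takes $O(\rho_xm^2)$ bits.
\end{proof}

We can now give the short list of dominating assignments.
It has the role that the list of finite fields has in \cite[Theorem~2.5]{CZ}.

\begin{theorem}\label{thm:compress}
There is an absolute integer constant $c\ge1$ with the following property.
For each $K$, there is a partial map from non-empty binary strings to cube assignments on $H$
such that every cube assignment $T$ satisfying \eqref{eq:small}
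has the same good cycles as the image of some string of length at most
\[
c\,\delta(T)\,kWm^3 .
\]
\end{theorem}
\begin{proof}
The string begins with $q$ and the table, which take $m+kq^3m=O(k^5)$ bits.
Since $k^5\le W$ and $\delta k\ge1/32$, this is $O(\delta kW)$.

The string then goes through the items in a fixed order and uses Lemma~\ref{lem:line} to describe
\begin{itemize}
\item the line $B_zA_z$ of each vertex $z$, and
\item the $r+1$ lines $B_z\,\sigma_{e,j}\,A_y$, for $0\le j\le r$, of each arc $e$ from $y$ to $z$.
\end{itemize}
We have
\begin{align*}
\sum_x\rho_x&\le5W\cdot\frac qk\,(64\alpha\delta k+4\delta k)&&\From{Lemma~\ref{lem:reference}~(a)}\\
&\le130\,\delta kW&&\From{\eqref{eq:small}}.
\end{align*}
Since $r=8m$, these descriptions take $O(\delta kWm^3)$ bits in total.

From the string and $K$, one can compute, for each arc $e$ from $y$ to $z$ and each $j$, the permutation
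\[
(B_zA_z)^{-1}\,(B_z\,\sigma_{e,j}\,A_y)=A_z^{-1}\,\sigma_{e,j}\,A_y .
\]
These are generators of the transitive cube $T'_e=A_z^{-1}T_eA_y$.
We map the string to $T'$.
By Lemma~\ref{lem:dominance}~(b), $T$ and $T'$ have the same good cycles.
\end{proof}

\section{Characterizing worst-case alphabet size}\label{sec:main}

Theorem~\ref{thm:main} ties the alphabet size of a network to the colorability of a graph.
Unlike the reduction in \cite{Lehman}, it uses a number of receivers that is nearly linear in the number of vertices.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a simple graph $K_0$ with $k_0\ge2$ vertices,
outputs a multicast network with $N$ receivers, where $k_0\le N=O(k_0\log^5k_0)$, such that:
\begin{itemize}
\item[(a)] The network is scalar linearly solvable over every finite field of size at least $2\chi(K_0)+2$.
\item[(b)] With probability at least $5/6$, the network has no solution over any alphabet of size at most $k_0/(3\alpha(K_0))$.
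\end{itemize}
\end{theorem}
\begin{proof}
Replace some vertices of $K_0$ by pairs of non-adjacent twins,
so that the number of vertices becomes the least power of two that is at least $k_0$.
Let $K$ consist of two disjoint copies of this graph, together with all edges between the copies.
Then $K$ has $k=2^m$ vertices and minimum degree at least $k/2$, and
\begin{equation}\label{eq:pad}
2k_0\le k<4k_0,\qquad\chi(K)=2\chi(K_0),\qquad\alpha(K)\le2\alpha(K_0).
\end{equation}
We apply Sections~\ref{sec:tests} and \ref{sec:short} to $K$.

With $c$ as in Theorem~\ref{thm:compress}, let
\[
M=6c\,kWm^3,\qquad\mu=8nM/W,\qquad P=48n\mu .
\]
These are integers, with $\mu\ge n$ and $k\le P=O(km^5)$.
Draw $M$ independent uniform tests, and keep the cycles of those that are proper and required.

Call the sample \textit{crowded} if some vertex of $H$ is visited by at least $6\mu$ of the $M$ tests.
By Lemma~\ref{lem:proper}, this has probability at most
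\begin{equation}\label{eq:crowded}
W\binom M{6\mu}\left(\frac\mu M\right)^{6\mu}\le W\left(\frac{\mathrm e}6\right)^{6\mu}\le2^{n-6\mu}\le\frac1{32}.
\end{equation}
Each kept cycle has at most $8n$ vertices in $H$.
If the sample is not crowded, then each kept cycle meets fewer than $8n\cdot6\mu=P$ others,
so we can greedily divide the kept cycles into $P$ packings.
If the sample is crowded, then we use $P$ empty packings.

The algorithm outputs the resulting cycle network on $G$, which has $N=P+30$ receivers.
Since $W=O(k^5)$, the running time is polynomial.
Part (a) follows from Lemma~\ref{lem:coloring} and \eqref{eq:pad}.

For part (b), consider a string that Theorem~\ref{thm:compress} provides for some cube assignment satisfying \eqref{eq:small}.
Let $\ell$ be its length, let $T'$ be its image, and let $\delta=\delta(T')$.
Assignments with the same good cycles fail the same tests,
so $\ell\le c\,\delta kWm^3$, and $\delta\ge1/(32k)$ by Lemma~\ref{lem:reference}.
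By Lemma~\ref{lem:proper}, the probability that a random test is proper and required,
and that its cycle is not good for $T'$, is at least
\[
\delta-\frac1{64k}\ge\frac\delta2 .
\]
Hence the probability that all kept cycles are good for $T'$ is at most
\[
\exp(-M\delta/2)\le\exp(-3\ell)\le20^{-\ell}.
\]
There are at most $2^\ell$ strings of length $\ell$,
so the probability that this happens for any such string is at most
\begin{equation}\label{eq:occam}
\sum_{\ell\ge1}2^\ell\,20^{-\ell}=\frac19 .
\end{equation}

With probability greater than $5/6$, neither of the events bounded in \eqref{eq:crowded} and \eqref{eq:occam} occurs.
In that case, the packings contain all of the kept cycles,
and by Theorem~\ref{thm:compress}, no cube assignment satisfying \eqref{eq:small} makes all of these cycles good.
By Corollary~\ref{cor:cube}, the network has no solution over any alphabet of size at most $k/(3\alpha(K))$.
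By \eqref{eq:pad}, this number is at least $k_0/(3\alpha(K_0))$.
\end{proof}

We compare Theorem~\ref{thm:main} with the standard upper bound.

\begin{lemma}[\cite{Jaggi}]\label{lem:jaggi}
A solvable multicast network with $N$ receivers is scalar linearly solvable over every finite field with at least $N$ elements.
\end{lemma}

Let $Q(N)$ be the least integer such that every solvable multicast network with at most $N$ receivers
has a solution, not necessarily linear, over some alphabet of size at most $Q(N)$.
The following theorem determines $Q(N)$ up to a polylogarithmic factor.

\begin{theorem}\label{thm:size}
There is a constant $c_0>0$ such that, for all $N\ge2$,
\[
c_0\,\frac N{\log^5N}\le Q(N)\le2N .
\]
The lower bound is attained by networks whose size is polynomial in $N$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:jaggi}, since there is a power of two between $N$ and $2N$.

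Since $Q(N)\ge2$, it is enough to prove the lower bound for large $N$.
Apply Theorem~\ref{thm:main} to the complete graph on $k_0=\lfloor c_1N/\log^5N\rfloor$ vertices,
where the constant $c_1>0$ is small enough that the network has at most $N$ receivers.
Every possible output is solvable and has polynomial size,
and some output has no solution over any alphabet of size at most $k_0/3$.
\end{proof}

In the worst case, then, a symbol must contain $\log N-O(\log\log N)$ bits,
while a scalar linear code with $\lceil\log N\rceil$ bits per symbol always exists.
Theorem~\ref{thm:size} leaves open whether $Q(N)=\Theta(N)$.
Our networks are random and their number of messages grows with $N$,
so it would also be interesting to find explicit examples, or to treat non-linear codes with a fixed number of messages.

The next corollary shows that the lower bound does not depend on requiring error-free decoding.

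\begin{corollary}\label{cor:error}
For each integer $q\ge2$ and each $\epsilon>0$, there is a solvable multicast network with $O(q\log^5q)$ receivers with the following property.
Under any code over an alphabet of size at most $q$,
some receiver recovers the tuple of independent uniform messages with probability at most $\epsilon$.
\end{corollary}
\begin{proof}
Applying Theorem~\ref{thm:main} to the complete graph on $3q$ vertices gives a solvable cycle network
with $N=O(q\log^5q)$ receivers and no solution over any alphabet of size at most $q$.
Let $h$ be its number of messages.
Take $sN$ copies of this network, merge their sources, and merge corresponding receivers.
The new network is solvable and has $sNh$ messages and $N$ receivers.

A code over an alphabet $\A$ of size at most $q$ defines functions $f_e$ in each copy.
By Lemma~\ref{lem:network}, each copy has a view map that is not surjective.
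So some receiver has a non-surjective view map in at least $s$ copies.
Its inputs are functions of its views, so they take at most $|\A|^{sNh}(1-q^{-h})^s$ values.
Its probability of success is therefore at most $(1-q^{-h})^s$, which is at most $\epsilon$ for large $s$.
\end{proof}

Finally, we consider the problem of computing the minimum alphabet size of a given network.
We use the following theorem of Feige and Kilian.

\begin{lemma}[\cite{FK}]\label{lem:FK}
For each fixed $\eta\in(0,1/2)$, it is NP-hard under randomized polynomial-time reductions
to distinguish $k_0$-vertex graphs $K_0$ with $\chi(K_0)\le k_0^\eta$ from those with $\alpha(K_0)\le k_0^\eta$.
\end{lemma}

\begin{theorem}\label{thm:hard}
Fix $\epsilon\in(0,1/2)$.
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm,
given a solvable multicast network with $N$ receivers, distinguishes the following cases with bounded error:
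\begin{itemize}
\item[(a)] The network is scalar linearly solvable over a field of size at most $N^\epsilon$.
\item[(b)] The network has no solution over any alphabet of size at most $N^{1-\epsilon}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\eta=\epsilon/2$, and apply Theorem~\ref{thm:main} to a graph $K_0$ as in Lemma~\ref{lem:FK}.
We may assume that $k_0$ is large.
Recall that $k_0\le N=O(k_0\log^5k_0)$.

If $\chi(K_0)\le k_0^\eta$, then the network is scalar linearly solvable over a field of characteristic two
whose size is at most $4k_0^\eta+4\le N^\epsilon$, so (a) holds.
If $\alpha(K_0)\le k_0^\eta$, then with probability at least $5/6$,
every solution has alphabet size greater than $k_0^{1-\eta}/3\ge N^{1-\epsilon}$, so (b) holds.
An algorithm that distinguishes (a) from (b), with its error probability reduced to $1/10$,
would thus solve the problem in Lemma~\ref{lem:FK} with probability at least $3/4$.
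\end{proof}

Hence, for each $\epsilon>0$, the minimum alphabet size cannot be approximated within a factor of $N^{1-\epsilon}$
in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
This holds for arbitrary codes, for vector linear codes, and for scalar linear codes over fields or rings,
because each of these classes contains the codes in case (a).
By Lemma~\ref{lem:jaggi}, the minimum for each class lies between $2$ and $2N$,
so a factor of $N$ is always achievable.

\end{document}
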